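\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\title{Steady States in the $\omega$-Limit Sets of Radial Solutions\\ for Parabolic Equations on $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\omega$-limit sets of bounded radial solutions are studied for the equation
\[
u_t=\Delta u+f(u),\quad t>0,\ x\in\R^N,
\]
where $N\ge2$ and $f$ is any $C^1$ function. We show that every such set contains a steady state, and that every recurrent (in particular, time-periodic) bounded radial solution is stationary. For $N\le2$ this is due to Gallay and Slijep\v{c}evi\'c. Moreover, in every dimension the energy dissipated in a fixed ball up to time $\tau$ is $O(\sqrt\tau\log^2\tau)$, and the exponent $1/2$ is optimal. The results extend to nonlinearities $f(|x|,u)$ and $g(u,|\nabla u|^2)$.
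\end{abstract}

\section{Introduction}

This paper is concerned with bounded, radially symmetric solutions of
\begin{equation}\label{basic}
u_t=\Delta u+f(u),\quad t>0,\ x\in\R^N,
\end{equation}
where $f\in C^1(\R)$. Nothing is assumed about the sign of $u$, its behavior as $|x|\to\infty$, or the zeros of $f$. By parabolic estimates, the orbit $\{u(\cdot,t):t\ge1\}$ is relatively compact in $C^1_{\rm loc}(\R^N)$. Its limit points as $t\to\infty$ form the $\omega$-limit set $\omega(u)$.

On a bounded domain, the energy forces $\omega(u)$ to consist of steady states. On $\R^N$ the energy of a bounded solution may be infinite, and this conclusion fails already for $N=1$ (see \cite{ER,Po1}). For $N\ge3$, Pol\'a\v{c}ik and Yanagida \cite{PY} constructed a positive radial solution whose $\omega$-limit set is infinite and contains only one steady state. The basic question is therefore whether $\omega(u)$ must contain \emph{at least one} steady state (see \cite[Section 2.2]{Po1} and \cite{Po2}).

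When $N\le2$, Gallay and Slijep\v{c}evi\'c \cite{GS1,GS2} answered this question affirmatively, with no symmetry assumption. They showed that the energy dissipated in a fixed ball up to time $\tau$ is $O(\sqrt\tau)$ if $N=1$, and $O(\tau/\log\tau)$ if $N=2$.

When $N\ge3$, a large sphere can carry enough energy flux to sustain dissipation forever, and examples in \cite{GS1} show that the energy balance alone cannot decide the question. To our knowledge it has remained open for radial solutions. The closest result is due to Pol\'a\v{c}ik \cite{Po2}. He excluded the simplest possible counterexample, a nonstationary time-periodic radial solution, when $N\ge4$ and $f$ is a $C^2$ function with only nondegenerate zeros; for $N=3$ he obtained weaker statements. Quasiconvergence and convergence theorems are available for radial data having a suitable limit at infinity \cite{Po3,Po4}.

In the present paper we settle the question for all bounded radial solutions. We fix $N\ge2$, write $r=|x|$, and consider more generally the equation
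\begin{equation}\label{main}
u_t=u_{rr}+\frac{N-1}{r}u_r+f(r,u,u_r)
\end{equation}
under either of the following hypotheses:
\begin{itemize}
\item[(F1)] $f=f(r,u)$ is $C^1$, and $f,f_u$ are bounded on $[0,\infty)\times[-a,a]$ for each $a>0$;
\item[(F2)] $f=g(u,u_r^2)$ with $g\in C^2(\R^2)$.
\end{itemize}
By a \emph{bounded radial solution} we mean a classical solution on $\R^N\times(0,\infty)$ which is radial in $x$ and satisfies $|u|+|\nabla u|\le M$ for some $M$. Under (F1), the gradient bound follows from the bound on $u$ after a shift of time. Our main results are the following.

\medskip
\noindent Theorem A. {\it For every bounded radial solution of \eqref{main} and every $R>0$, there is a $C>0$ such that
\[
\int_1^{1+\tau}\!\!\int_{B_R}u_t^2\,dx\,dt\le C\sqrt\tau\,\log^2\tau\quad\text{for all }\tau\ge2.
\]
(See also Theorem \ref{dissipation}.)}

\medskip
\noindent Theorem B. {\it The $\omega$-limit set of every bounded radial solution of \eqref{main} contains a steady state. Every bounded radial solution which is periodic, almost periodic or, more generally, recurrent in $t$ is a steady state. (See also Theorem \ref{structure}.)}

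\medskip
\noindent Theorem C. {\it For each $N\ge2$, the Allen--Cahn equation has a bounded radial solution for which the integral in Theorem A is at least $c\sqrt\tau/\log\tau$, for some $R,c>0$ and all large $\tau$. (See also Theorem \ref{sharp}.)}
\medskip

Theorem B removes all the restrictions on $N$ and $f$ in \cite{Po2}, and passes from periodic solutions to arbitrary ones. Theorem A improves the rate of \cite{GS2} for radial solutions even when $N=2$. By Theorem C, only its logarithmic factor can be improved. We make no claim about nonradial solutions.

Our starting point is the argument by which Shen, Wang and Zhou \cite{SWZ}, following Chen and Matano \cite{CM}, analyzed $\omega$-limit sets of reflection-symmetric equations on the circle. There the symmetry provides a common critical point of all limit profiles. Whenever two limit solutions agree at this point, their difference has a multiple zero, and its zero number drops. Since zeros are never created, a solution cannot keep passing a recurrent one.

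For radial solutions the origin is such a point. However, the supply of zeros is now infinite, and we must bound the rate at which they arrive from infinity. To this end we compare $u$ with all radial steady states at once. Their set is a plane, and the integral over this plane of the number of multiple zeros is comparable to the dissipation. We show that if zeros arrive rapidly for a set of steady states of a certain area, then farther out they arrive almost as rapidly for a set of larger area. By iteration, the area grows faster than any power of $r$. On the other hand, the reflection symmetry $f(r,u,p)=f(r,u,-p)$, in the form (F1) or (F2), allows only polynomial growth.

Several ingredients are adapted from other work. Viewing profiles as curves in the $(u,u_r)$-plane is familiar from \cite{FM,Po3}. Building a Lyapunov functional from the stationary equation goes back to Zelenyak \cite{Ze}, and the multiplier in Lemma \ref{weight} is that of Fiedler, Grotta-Ragazzo and Rocha \cite{FGR}. Slijep\v{c}evi\'c \cite{Sl} used a balance law for zeros to study measures invariant in space and time on the line. Finally, Lemma \ref{growth} is in the spirit of the length--area principle of function theory (see \cite{Ha}).

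The rest of the paper is arranged as follows. Section 2 collects preliminary material. In Section 3 we introduce and estimate the flux of zeros. Theorems A and B are proved in Sections 4 and 5. Section 6 contains the proof of Theorem C, and two examples which show the role of the hypotheses.

\section{Preliminaries}

In this section we fix our conventions, describe the family of radial steady states, and recall a property of the zero number.

\subsection{Basic conventions}

Let $u$ be a bounded radial solution, with bound $M$. Multiplying $f$ by a cut-off function of $u$ under (F1), or $g$ by a cut-off function of both variables under (F2), we may assume that
\begin{equation}\label{K}
|f|+|f_u|+|f_p|\le K\quad\text{on }[0,\infty)\times\R^2,
\end{equation}
and that $g$ has compact support. The letters $C,c$ denote positive constants which depend only on $N,f,M$ and on the radius $R$ in Theorem A. We write $|A|$ for Lebesgue measure, and $y_+=\max\{y,0\}$.

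Difference quotients of $u$ in $t$ satisfy linear equations with bounded coefficients. So the interior $L^p$ estimates \cite{Li} show that $u_t$ and $\nabla u_t$ are continuous, and that $|u_t|\le C$ for $t\ge1$.

We shall use the area formula \cite{EG}: if $Y$ is a $C^1$ map from an open subset of $\R^d$ to $\R^d$ and $\theta\ge0$ is measurable, then
\[
\int\theta\,|\det DY|=\int_{\R^d}\sum_{Y(x)=y}\theta(x)\,dy.
\]
In particular, the critical values of $Y$ form a null set, and $\det DY=0$ almost everywhere on the preimage of a null set.

\subsection{Radial steady states}

For $\xi\in\R^2$, let $\varphi_\xi$ be the solution of
\begin{equation}\label{ode}
\varphi''+\frac{N-1}{r}\varphi'+f(r,\varphi,\varphi')=0,\qquad(\varphi(1),\varphi'(1))=\xi.
\end{equation}
By \eqref{K}, it exists on $(0,\infty)$ and satisfies
\begin{equation}\label{odebound}
|s^{N-1}\varphi_\xi'(s)-r^{N-1}\varphi_\xi'(r)|\le K|s^N-r^N|.
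\end{equation}
The map $\Phi_r(\xi)=(\varphi_\xi(r),\varphi_\xi'(r))$ is a $C^1$ diffeomorphism of $\R^2$, with Jacobian
\begin{equation}\label{J}
J(r,\xi)=r^{1-N}\exp\Big(-\int_1^rf_p(s,\varphi_\xi,\varphi_\xi')\,ds\Big).
\end{equation}
If $r,s\ge1$ and $|r-s|\le2$, then $\Phi_s\circ\Phi_r^{-1}$ has Lipschitz constant at most $C$, and $J(s,\xi)\le CJ(r,\xi)$.

\begin{lemma}\label{singular}
For almost every $\xi$, one has $|\varphi_\xi(r)|\to\infty$ as $r\to0$.
\end{lemma}

\begin{proof}
By \eqref{odebound}, $r^{N-1}\varphi_\xi'(r)$ has a limit as $r\to0$. If the limit is nonzero, then $|\varphi_\xi|\to\infty$, because $N\ge2$. If it is zero, then
\[
\varphi_\xi'(r)=-\int_0^r(s/r)^{N-1}f(s,\varphi_\xi,\varphi_\xi')\,ds.
\]
Hence $\varphi_\xi\in C^1[0,1]$, and by Gronwall's inequality $\xi$ is a Lipschitz function of $\varphi_\xi(0)$. Such $\xi$ form a null set.
\end{proof}

The next lemma is the place where the symmetry in $u_r$ is used.

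\begin{lemma}\label{weight}
There are $\kappa>0$ and a positive continuous function $m$ on $[1,\infty)\times\R^2$ such that
\begin{equation}\label{m}
0\le\partial_r\log m\le\frac{2\kappa}{r},\qquad c\,r^\kappa J\le m\le C\,r^\kappa J.
\end{equation}
\end{lemma}

\begin{proof}
Under (F1), take $m=1$ and $\kappa=N-1$. Under (F2), let $h(u,q)$ be the solution of
\[
h_u-2g\,h_q=2g_q\,h,\qquad h=1\ \text{ for }u\ll-1.
\]
Since $g$ is $C^2$ with compact support, integration along the characteristics $dq/du=-2g$ shows that $h$ is $C^1$, that $c\le h\le C$ and $|h_q|\le C$, and that $h=1$ for large $|q|$. Evaluating $h$ at $(u,q)=(\varphi_\xi,(\varphi_\xi')^2)$, we get from \eqref{ode} and \eqref{J} that
\[
\partial_r\log(hJ)=-\frac{N-1}{r}\Big(1+\frac{2qh_q}{h}\Big).
\]
So $m=r^\kappa hJ$ has the required properties, with $\kappa=(N-1)\sup|1+2qh_q/h|$.
\end{proof}

We write $d\mu_r=m(r,\xi)\,d\xi$. Thus the measures $\mu_r$ are nondecreasing in $r\ge1$, and $\mu_r(A)$ is comparable to $r^\kappa|\Phi_r(A)|$.

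\subsection{Zero number function}

The difference $w_\xi=u-\varphi_\xi$ satisfies a linear equation
\begin{equation}\label{linear}
w_t=w_{rr}+\beta(r,t)w_r+\gamma(r,t)w,
\end{equation}
whose coefficients are continuous for $r>0$ and bounded by $C$ for $r\ge1$. A zero of $w$ is \emph{multiple} if $w_r=0$ there, and \emph{simple} otherwise. We recall Sturm's theorem in the following form (see \cite{An,Ma}).

\begin{lemma}\label{sturm}
Let $\alpha_1<\alpha_2$ be continuous on $[t_0,t_1]$. Let $w$ be continuous on the region $\alpha_1(t)\le r\le\alpha_2(t)$, $t_0\le t\le t_1$, and solve an equation \eqref{linear} with bounded coefficients in its interior. If $w\ne0$ on both lateral curves, then the number of sign changes of $w(\cdot,t)$ is nonincreasing in $t$.
\end{lemma}

\section{The flux of zeros}

In this section and the next, we fix $t_0\ge1$, $\tau\ge2$ and an integer $R\ge2$. We put $t_1=t_0+\tau$ and
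\[
\mathcal D=\int_{t_0}^{t_1}\!\!\int_0^Ru_t^2\,r^{N-1}dr\,dt.
\]
Our aim is to express $\mathcal D$ through the number of zeros of $w_\xi$ that enter $(0,R)$.

For $r>0$ define the $C^1$ map
\[
X(r,t)=\Phi_r^{-1}\big(u(r,t),u_r(r,t)\big).
\]
Then $(r,t)$ is a multiple zero of $w_\xi$ if and only if $X(r,t)=\xi$. By \eqref{main} and \eqref{ode},
\begin{equation}\label{DX}
D\Phi_r\,X_r=(0,u_t),\qquad D\Phi_r\,X_t=(u_t,u_{rt}),\qquad|\det DX|=\frac{u_t^2}{J(r,X)}.
\end{equation}

\begin{definition}
A point $\xi\in\R^2$ is \emph{generic} if $|\varphi_\xi(r)|\to\infty$ as $r\to0$, if $\xi$ is not a critical value of $X$, and if $\xi\notin X((0,\infty)\times\{t_0,t_1\})$. A number $a$ is \emph{regular at $r$} if the set
\[
T(r,a)=\{t\in[t_0,t_1]:u(r,t)=a\}
\]
contains neither $t_0$ nor $t_1$, and $u_t(r,\cdot)\ne0$ on it.
\end{definition}

Almost every $\xi$ is generic and, for each $r$, almost every $a$ is regular at $r$. For generic $\xi$, let $z_i(r,\xi)$ be the number of zeros of $w_\xi(\cdot,t_i)$ in $(0,r]$, $i=0,1$. Let $n(r,\xi)$ be the number of multiple zeros of $w_\xi$ in $(0,r]\times[t_0,t_1]$. These numbers are finite, because the points counted are isolated and stay away from $r=0$. We call
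\begin{equation}\label{I}
I(r,\xi)=2n(r,\xi)+z_1(r,\xi)-z_0(r,\xi)
\end{equation}
the \emph{flux of zeros} at $r$. It can be read off from the values of $u$ and $u_r$ at this radius.

\begin{proposition}\label{flux}
Let $a$ be regular at $r$. For $p\in\R$ put
\begin{equation}\label{S}
S(p)=\sum_{t\in T(r,a)}\sigma(t,p),\qquad
\sigma(t,p)=\begin{cases}\ \ 1,&\text{if }u_t(r,t)\,(u_r(r,t)-p)\ge0,\\-1,&\text{otherwise.}\end{cases}
\end{equation}
If $\xi=\Phi_r^{-1}(a,p)$ is generic, then $I(r,\xi)=S(p)$. Moreover, $S(p)\le1$ for $|p|>M$.
\end{proposition}

\begin{proof}
Write $w=w_\xi$. At a multiple zero one has $w_{rr}=w_t=u_t\ne0$. So the nearby zero set is a graph $t=\vartheta(s)$, with $\vartheta'=0$ and $\vartheta''=-1$ at that point. In other words, two simple zeros merge and disappear.

Consequently the number of zeros of $w(\cdot,t)$ in $(0,r)$ changes only in the following ways. It changes by $-2$ at an interior multiple zero. It changes by $\sigma(t,p)$ at a simple zero $(r,t)$, since this zero moves with velocity $-w_t/w_r$. It changes by $-1=\sigma(t,p)-2$ at a multiple zero $(r,t)$. Adding these changes gives $z_1-z_0=S(p)-2n$.

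The last assertion holds because the signs of $u_t$ alternate along $T(r,a)$.
\end{proof}

\begin{lemma}\label{core}
There is a disc $\mathcal B\subset\R^2$, depending only on $N,f,M,R$, such that
\begin{equation}\label{lowerI}
\int_{\mathcal B}I(R,\xi)\,d\xi\ge c\mathcal D-C.
\end{equation}
Moreover, for every $r\ge1$,
\begin{equation}\label{upperI}
\int_{\R^2}(I(r,\xi)-1)_+\,d\mu_r\le Cr^\kappa\tau.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{odebound}, if $0<r\le R$ and $|\varphi_\xi'(r)|\le M$, then $|\varphi_\xi'|\le C$ on the interval with endpoints $r$ and $1$. Hence $X((0,R]\times[t_0,t_1])$ lies in a fixed disc $\mathcal B$. For $r\le R$, $J$ is comparable to $r^{1-N}$. So \eqref{DX} and the area formula give $\int_{\mathcal B}n(R,\xi)\,d\xi\ge c\mathcal D$.

By Rolle's theorem, $z_0(R,\xi)-1$ is at most the number of preimages of $\xi$ under
\[
Y(r,a)=\Phi_r^{-1}(a,u_r(r,t_0)),\qquad0<r<R,\ a\in\R.
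\]
As in \eqref{DX},
\[
|\det DY|=\frac{|u_t+f(r,a,u_r)-f(r,u,u_r)|}{J(r,Y)}\le C.
\]
By the first sentence of the proof, $Y(r,a)\in\mathcal B$ implies $|a|\le C$. Therefore $\int_{\mathcal B}z_0(R,\xi)\,d\xi\le C$, and \eqref{lowerI} follows.

By \eqref{m} and Proposition \ref{flux}, the left side of \eqref{upperI} is at most
\[
Cr^\kappa\cdot2M\int_\R\#T(r,a)\,da=2MCr^\kappa\int_{t_0}^{t_1}|u_t(r,t)|\,dt.
\]
Since $|u_t|\le C$, this proves \eqref{upperI}.
\end{proof}

The flux would be nondecreasing in $r$ but for the terms $z_0,z_1$. The following lemma shows that these terms are rarely large.

\begin{lemma}\label{tail}
Let $t\in\{t_0,t_1\}$, and let $i\ge2$ and $l\ge1$ be integers. Let $A$ be the set of generic $\xi$ for which $w_\xi(\cdot,t)$ has more than $l$ zeros in $[i,i+1]$. Then $|\Phi_i(A)|\le Ce^{-cl}$.
\end{lemma}

\begin{proof}
Fix $\xi\in A$ and write $w=w_\xi$. The zeros of $w(\cdot,t)$ are simple. So there are critical points $x_1<\dots<x_l$ of $w(\cdot,t)$ in $(i,i+1)$ at which $w$ is nonzero with alternating signs. Since $|\varphi_\xi'(x_1)|\le M$, and $|\varphi_\xi|\le M$ at a zero of $w$, we have $|\varphi_\xi|+|\varphi_\xi'|\le C$ on $[i-1,i+2]$. In particular, $\Phi_i(A)$ is bounded, and we may assume that $l\ge300$.

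Put $Q=[i-1,i+2]\times[t-1/l,t]$. The points $(x_j,t)$ lie in distinct components of $Q\cap\{w\ne0\}$. Otherwise an arc joining two of them would separate a component of the opposite sign from the parabolic boundary of $Q$, contrary to the maximum principle. Hence, for some $j$, the component $\Omega$ containing $(x_j,t)$ has area at most $3/l^2$.

Let $W$ be a standard Brownian motion and $y_s=(x_j+\sqrt2W_s,\,t-s)$. Stop this path when it meets $\{w=0\}$ or the parabolic boundary of $Q$. By \eqref{linear} and It\^o's formula, the stopped process
\[
w(y_s)\exp\Big(\int_0^s\frac{\beta(y_v)}{\sqrt2}\,dW_v+\int_0^s\Big(\gamma-\frac{\beta^2}{4}\Big)(y_v)\,dv\Big)
\]
is a martingale. Here $|w|\le C$, and the exponential factor has second moment at most $C$. So the Cauchy--Schwarz inequality gives
\[
|w(x_j,t)|^2\le C(P_1+P_2),
\]
where $P_1\le2e^{-l/4}$ is the probability of reaching a lateral side of $Q$, and $P_2$ is the probability that $y_s\in\Omega$ for all $s\le1/l$.

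To estimate $P_2$, put $k=\lfloor l/300\rfloor$ and $\eta=1/(l(k+1))$. For $0\le\vartheta<1$ and $\nu=1,\dots,k$, let $\lambda_\nu$ be the length of the section of $\Omega$ at time $t-(\nu+\vartheta)\eta$. By averaging, we can choose $\vartheta$ so that $\sum\lambda_\nu\le|\Omega|/\eta\le6k/l$. The Markov property and the inequality of arithmetic and geometric means now yield
\[
P_2\le\prod_{\nu=1}^k\frac{\lambda_\nu}{\sqrt\eta}\le\Big(6\sqrt{\frac{k+1}{l}}\Big)^k\le2^{-k}.
\]

Thus $|w(x_j,t)|\le Ce^{-cl}$ and $w_r(x_j,t)=0$. It follows that $\Phi_i(\xi)$ lies within distance $Ce^{-cl}$ of the curve $s\mapsto\Phi_i(X(s,t))$, $i\le s\le i+1$. This curve does not depend on $\xi$, and by \eqref{DX} its length is at most $C$. The lemma follows.
\end{proof}

\section{Estimate of the dissipation}

The main result of this section is the following.

\begin{theorem}\label{dissipation}
Assume {\rm(F1)} or {\rm(F2)}. For all $M,R>0$ there is a $C>0$ such that every bounded radial solution of \eqref{main} with bound $M$ satisfies
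\[
\int_{t_0}^{t_0+\tau}\!\!\int_{B_R}u_t^2\,dx\,dt\le C\sqrt\tau\,\log^2\tau\qquad\text{for all }t_0\ge1,\ \tau\ge2.
\]
\end{theorem}

We may assume that $R\ge2$ is an integer. Before giving the proof, we replace the flux by monotone quantities. Let $R_1>R$ be an integer and let $D\ge4R_1$; both will be chosen later, and the constants below do not depend on them. For generic $\xi$, let $E(\xi)$ be the total number of zeros of $w_\xi(\cdot,t_0)$ and $w_\xi(\cdot,t_1)$ in $(R,R_1]$. For $R\le r\le R_1$ put
\[
G^\pm(r,\xi)=I(R,\xi)+2\big(n(r,\xi)-n(R,\xi)\big)\pm E(\xi).
\]
These functions are nondecreasing in $r$, and by \eqref{I},
\begin{equation}\label{sandwich}
G^-\le I\le G^+=G^-+2E.
\end{equation}
Define
\[
\Psi(r,k)=\int(G^+(r,\xi)-k)_+\,d\mu_r,\qquad\varepsilon=\int(2E-D)_+\,d\mu_{R_1}.
\]
Then $\Psi$ is also nondecreasing in $r$.

\begin{lemma}\label{bounds}
For $k\ge2D$ and $R\le r\le R_1$,
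\begin{equation}\label{twosided}
c\mathcal D-Ck\le\Psi(r,k)\le CR_1^\kappa\tau+\varepsilon.
\end{equation}
Moreover,
\begin{equation}\label{eps}
\varepsilon\le CR_1^{3\kappa+1}e^{-cD/R_1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $m\ge c$, we have $\Psi(R,k)\ge c\int_{\mathcal B}(I(R,\xi)-k)\,d\xi$. So the lower bound follows from \eqref{lowerI}. By \eqref{sandwich},
\[
(G^+-k)_+\le(I-1)_++(2E-D)_+,
\]
and the upper bound follows from \eqref{upperI}.

Next, $E$ is a sum of at most $2R_1$ terms $E_\nu$, each counting the zeros at one time in one interval $(i,i+1]$. Hence
\[
(2E-D)_+\le2\sum_\nu\Big(E_\nu-\frac{D}{4R_1}\Big)_+.
\]
By \eqref{m}, $\mu_{R_1}(A)\le R_1^{2\kappa}\mu_i(A)\le CR_1^{3\kappa}|\Phi_i(A)|$. So Lemma \ref{tail} gives \eqref{eps}.
\end{proof}

We now come to the central estimate.

\begin{lemma}\label{growth}
Let $R\le r\le R_1-1$, $k\ge2D$ and $\lambda>0$. Then
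\begin{equation}\label{weak}
\Psi(r+1,k)-\Psi(r,k)\ge\frac{c\lambda^2}{\tau}\,\mu_r\{\xi:G^-(r,\xi)\ge k+\lambda\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be a compact set of generic points on which $G^-(r,\cdot)\ge k+\lambda$. It suffices to prove \eqref{weak} with $\mu_r(A)$ on the right. Put $P_s=\{\varphi_\xi(s):\xi\in A\}\subset\R$.

\smallskip
\emph{Step 1: the increment of $\Psi$.} Let $r<s\le r+1$ and $t_0<t<t_1$. If $\xi=X(s,t)$ is generic, let $\nu\ge1$ be the number of $t'\in[t_0,t_1]$ with $X(s,t')=\xi$, and put
\[
\theta(s,t)=\frac{(G^+(s,\xi)-k)_+-(G^+(s,\xi)-2\nu-k)_+}{2\nu}\in[0,1].
\]
Otherwise put $\theta(s,t)=0$. The function $G^+(\cdot,\xi)$ is a right-continuous step function whose jump at $s$ equals $2\nu$. Therefore, for generic $\xi$,
\[
(G^+(r+1,\xi)-k)_+-(G^+(r,\xi)-k)_+=2\sum_{X(s,t)=\xi}\theta(s,t).
\]
We integrate this against $\mu_r\le\mu_{r+1}$. By \eqref{DX}, \eqref{m} and the area formula,
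\begin{equation}\label{step1}
\Psi(r+1,k)-\Psi(r,k)\ge c\,r^\kappa\int_r^{r+1}\!\!\int_{t_0}^{t_1}\theta\,u_t^2\,dt\,ds.
\end{equation}

\emph{Step 2: counting crossings.} By \eqref{DX}, $u_t=0$ almost everywhere on the set where $X$ is not generic. We apply Fubini's theorem, and then the area formula to $u(s,\cdot)$. It follows that, for almost every $s$, almost every $a$ is regular at $s$ and is such that $X(s,t)$ is generic for all $t\in T(s,a)$. We claim that, for such $s$ and such $a\in P_s$,
\begin{equation}\label{count}
2\sum_{t\in T(s,a)}\theta(s,t)\ge\lambda.
\end{equation}

Let $S$ be the function \eqref{S} associated with $(s,a)$. Let $p_1<p_2<\cdots$ be the finitely many values of $u_r(s,\cdot)$ on $T(s,a)$, and let $\nu_1,\nu_2,\dots$ be their multiplicities. Then $S$ is locally constant away from the $p_i$, it is at most $1$ to the left of $p_1$, and its one-sided limits satisfy
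\[
S(p_i)-2\nu_i\le S(p_i\pm0)\le S(p_i).
\]
Since $a\in P_s$, there is a $p_*$ with $\Phi_s^{-1}(a,p_*)\in A$. By Proposition \ref{flux}, \eqref{sandwich} and the monotonicity of $G^-$, we have $S(p_*)\ge k+\lambda$. Summing the upward jumps of $(S-k)_+$ from $-\infty$ to $p_*$, we obtain
\[
\lambda\le\sum_i\big[(S(p_i)-k)_+-(S(p_i)-2\nu_i-k)_+\big].
\]
Each $\xi_i=\Phi_s^{-1}(a,p_i)$ is generic, so $S(p_i)=I(s,\xi_i)\le G^+(s,\xi_i)$. The $i$-th bracket is a nondecreasing function of $S(p_i)$. Replacing $S(p_i)$ by $G^+(s,\xi_i)$ gives \eqref{count}.

Now integrate \eqref{count} over $a\in P_s$. Since $0\le\theta\le1$,
\begin{equation}\label{step2}
\lambda^2|P_s|^2\le4\Big(\int_{t_0}^{t_1}\theta\,|u_t|\,dt\Big)^2\le4\tau\int_{t_0}^{t_1}\theta\,u_t^2\,dt\quad\text{for almost every }s.
\end{equation}

\emph{Step 3: from lengths to area.} The linearization of \eqref{ode} has uniformly bounded coefficients on $[1,\infty)$. So there is a $\delta\in(0,1/2]$, depending only on $N$ and $K$, such that each of its solutions with $\psi(s)=0$, $\psi'(s)=1$ and $s\ge1$ satisfies $\psi(s+\delta)\ge\delta/2$. Hence the map
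\[
(\varphi(s),\varphi'(s))\mapsto(\varphi(s),\varphi(s+\delta))
\]
is injective on $\R^2$, with Jacobian at least $\delta/2$. It sends $\Phi_s(A)$ into $P_s\times P_{s+\delta}$. Thus, for $r\le s\le r+1/2$,
\[
|P_s|^2+|P_{s+\delta}|^2\ge2|P_s|\,|P_{s+\delta}|\ge\delta\,|\Phi_s(A)|\ge c\,r^{-\kappa}\mu_r(A).
\]
It follows that $\int_r^{r+1}|P_s|^2ds\ge c\,r^{-\kappa}\mu_r(A)$. Together with \eqref{step1} and \eqref{step2}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dissipation}]
Divide \eqref{weak} by $\lambda^2$ and integrate over $\lambda\ge D$. This gives
\[
\Psi(r+1,k)-\Psi(r,k)\ge\frac{c_0D}{\tau}\int(G^-(r,\xi)-k-D)_+\,d\mu_r,
\]
with a fixed $c_0>0$. By \eqref{sandwich}, $(G^+-k-2D)_+\le(G^--k-D)_++(2E-D)_+$. Hence
\begin{equation}\label{recursion}
\Psi(r+1,k)-\Psi(r,k)\ge\frac{c_0D}{\tau}\big(\Psi(r,k+2D)-\varepsilon\big).
\end{equation}

For a constant $\Lambda\ge1$, we now choose
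\[
D=\Lambda\sqrt\tau\log\tau,\qquad L=\lceil(\kappa+2)\log\tau\rceil,\qquad\ell=\Big\lceil\frac{2e\tau}{c_0D}\Big\rceil,\qquad R_1=R+L\ell.
\]
Then $R_1\le C_1\sqrt\tau$ with $C_1$ independent of $\Lambda$, and so $D/R_1\ge(\Lambda/C_1)\log\tau$. By \eqref{eps}, we can fix $\Lambda$ so that $D\ge4R_1$ and $\varepsilon\le1$ for all large $\tau$. Put $k_j=2(j+1)D$ for $0\le j\le L$.

Suppose that $\Psi(R,k_L)\ge2$. We claim that
\begin{equation}\label{induction}
\Psi(R+i\ell,k_{L-i})\ge2e^i,\qquad0\le i\le L.
\end{equation}
Indeed, if this holds for some $i<L$, then $\Psi(r,k_{L-i})-\varepsilon\ge e^i$ for $R+i\ell\le r\le R_1$. Applying \eqref{recursion} $\ell$ times with $k=k_{L-i-1}$, we get
\[
\Psi(R+(i+1)\ell,k_{L-i-1})\ge\ell\,\frac{c_0D}{\tau}\,e^i\ge2e^{i+1}.
\]
This proves \eqref{induction}. Taking $i=L$ and using \eqref{twosided}, we find that
\[
2\tau^{\kappa+2}\le C\tau^{\kappa/2+1}+1,
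\]
which is false for large $\tau$.

Thus $\Psi(R,k_L)<2$ for large $\tau$, and the lower bound in \eqref{twosided} yields
\[
\mathcal D\le Ck_L\le C\sqrt\tau\log^2\tau.
\]
For $\tau$ in a bounded range, the estimate follows from $|u_t|\le C$.
\end{proof}

\section{Structure of $\omega$-limit sets}

We fix a metric for $C^1_{\rm loc}(\R^N)$, and denote by $\mathcal S(u)$ the set of steady states in $\omega(u)$. If a bounded radial solution $u$ is defined for all $t\in\R$, its \emph{hull} is the closure of its time translates under locally uniform convergence on $\R^N\times\R$. We call $u$ \emph{recurrent} if its hull is minimal under time translation. Periodic, almost periodic and almost automorphic solutions are recurrent (see \cite{SY}).

\begin{theorem}\label{structure}
Assume {\rm(F1)} or {\rm(F2)}, and let $u$ be a bounded radial solution of \eqref{main}.
\begin{itemize}
\item[{\rm(i)}] The set $\mathcal S(u)$ is nonempty. For every $\eta>0$,
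\[
\big|\{t\in[1,\tau]:{\rm dist}(u(\cdot,t),\mathcal S(u))\ge\eta\}\big|=O(\sqrt\tau\log^2\tau)\quad\text{as }\tau\to\infty.
\]
\item[{\rm(ii)}] If $u$ is recurrent, then $u$ is a steady state.
\end{itemize}
\end{theorem}

We need one simple lemma.

\begin{lemma}\label{compact}
Let $\mathcal T\subset[1,\infty)$. Assume that no limit point of $u(\cdot,t)$, as $t\to\infty$ in $\mathcal T$, is a steady state. Then there are $R,\delta>0$ such that
\[
\int_t^{t+1}\!\!\int_{B_R}u_t^2\ge\delta\quad\text{for all sufficiently large }t\in\mathcal T.
\]
\end{lemma}

\begin{proof}
Otherwise there are $s_j\to\infty$ in $\mathcal T$ with $\int_{s_j}^{s_j+1}\int_{B_j}u_t^2\le1/j$. By parabolic estimates, a subsequence of $u(\cdot,s_j+\cdot)$ converges locally uniformly, with its gradient, to a solution on $\R^N\times[0,1]$. This solution is independent of $t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
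(i) Let $\mathcal T=\{t\ge1:{\rm dist}(u(\cdot,t),\mathcal S(u))\ge\eta\}$, where the distance to the empty set is $\infty$. Lemma \ref{compact} applies to $\mathcal T$. Integrating its conclusion over $t\in\mathcal T\cap[1,\tau]$, we get
\[
|\mathcal T\cap[1,\tau]|\le O(1)+\frac1\delta\int_1^{\tau+1}\!\!\int_{B_R}u_t^2.
\]
The asserted bound now follows from Theorem \ref{dissipation}. In particular $\mathcal T\ne[1,\infty)$, and so $\mathcal S(u)\ne\emptyset$.

(ii) By Theorem \ref{dissipation}, for each $j$ there is an $s_j$ with $\int_{s_j-j}^{s_j+j}\int_{B_j}u_t^2\le1/j$. A subsequence of $u(\cdot,s_j+\cdot)$ converges to a steady state, which belongs to the hull of $u$. By minimality it is the only element of the hull.
\end{proof}

\section{Examples}

We first show that the exponent in Theorem \ref{dissipation} is optimal. The solution consists of concentric shells which shrink by mean curvature. The barriers are of the type used by Fife and McLeod \cite{FMc}; see \cite{dPG} for ancient solutions with finitely many such interfaces.

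\begin{theorem}\label{sharp}
Let $N\ge2$ and $f(u)=2u(1-u^2)$. There are a bounded radial solution of \eqref{basic} and constants $R,c>0$ such that
\[
\int_1^{1+\tau}\!\!\int_{B_R}u_t^2\,dx\,dt\ge\frac{c\sqrt\tau}{\log\tau}\quad\text{for all large }\tau.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: a shrinking shell.} Let $\rho(t)$ solve $\rho'=-(N-1)/\rho$, and put
\[
d=2\log\rho,\qquad A=\tanh(r-\rho+d),\qquad B=\tanh(\rho+d-r),\qquad v=A+B-1.
\]
With $A_1=1-A^2$ and $B_1=1-B^2$, a direct computation gives
\begin{align*}
v_t-\Delta v-f(v)={}&(N-1)\Big(\frac1\rho-\frac1r\Big)(A_1-B_1)-\frac{2(N-1)}{\rho^2}(A_1+B_1)\\
&+f(A)+f(B)-f(A+B-1).
\end{align*}
The first term is nonpositive, because $A_1-B_1$ has the sign of $\rho-r$. Since $f(1)=0$, the second line is at most $C(1-A)(1-B)$. If $y=\rho-r\ge0$, then $1-B\le2e^{-2(d+y)}$ and $1+A\ge e^{-2y}$. Hence
\[
(1-A)(1-B)=A_1\frac{1-B}{1+A}\le2\rho^{-4}A_1.
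\]
The same bound holds with $B_1$ if $y\le0$. Thus there is an $R_0$ such that, as long as $\rho\ge R_0$, the function $v$ is a subsolution for $r>0$ and $v\ge1/2$ at $r=\rho$. Since $v_r(0+,t)>0$, no smooth function touches $v$ from above at the origin. So the comparison principle applies on $\R^N$.

\smallskip
\emph{Step 2: the initial data.} For $n\ge n_0$, let $\rho_n,d_n,v_n$ correspond to $\rho_n(0)=5n\log n$. If $n_0$ is large, the intervals
\[
K_n=[\rho_n(0)-d_n(0),\ \rho_n(0)+d_n(0)]
\]
are disjoint. We have $v_n(r,0)+1=\int_{K_n}{\rm sech}^2(r-s)\,ds$. Therefore $v_n(\cdot,0)<0$ outside $K_n$, and $v_n(\cdot,0)+v_{n'}(\cdot,0)\le0$ for $n\ne n'$. In particular,
\[
\underline u:=\sup_{n\ \rm even}v_n(\cdot,0)\ \le\ \overline u:=\inf_{n\ \rm odd}(-v_n(\cdot,0)).
\]
Choose a Lipschitz function $\chi$ which has sign $(-1)^n$ on $K_n$ and exactly one zero between consecutive intervals. Then $u_0=\max\{\underline u,\min\{\overline u,\chi\}\}$ lies between $\underline u$ and $\overline u$, and has the same sign as $\chi$. Let $u$ be the solution with initial value $u_0(|x|)$. It is radial, and $|u|\le1$.

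Define $T_n$ by $\rho_n(T_n)=R_0$. Then $T_n$ is comparable to $n^2\log^2n$, $T_{n+1}-T_n\to\infty$, and $\rho_{n+2}(T_{n+1})\to\infty$. By comparison,
\begin{equation}\label{shell}
(-1)^nu(\rho_n(t),t)\ge\tfrac12\qquad\text{for }0\le t\le T_n.
\end{equation}

\emph{Step 3: each shell dissipates energy.} Let $s_n$ be the first time after $T_n$ at which $(-1)^nu(R_0,t)=1/4$. By \eqref{shell}, $s_n\in(T_n,T_{n+1})$. Apply Lemma \ref{sturm} to $u$, first between $\rho_n$ and $\rho_{n+2}$ on $[0,T_n]$, and then between $R_0$ and $\rho_{n+2}$ on $[T_n,s_n]$. It follows that $u(\cdot,s_n)$ changes sign at most twice in $[R_0,\rho_{n+2}(s_n)]$. Hence every limit point $\varphi$ of $u(\cdot,s_n)$ satisfies $|\varphi|\le1$ and $|\varphi(R_0)|=1/4$, and changes sign at most twice in $[R_0,\infty)$.

Suppose that $\varphi$ is a steady state. Then $|\varphi(0)|<1$, since otherwise $\varphi\equiv\pm1$. The function $\frac12\varphi'^2+\varphi^2-\frac12\varphi^4$ is nonincreasing in $r$, so $|\varphi|\le|\varphi(0)|$. Thus $\Delta\varphi+V\varphi=0$ with $V\ge2(1-\varphi(0)^2)>0$. By the Sturm comparison theorem, $\varphi$ changes sign infinitely often, a contradiction.

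So Lemma \ref{compact} applies to $\mathcal T=\{s_n\}$. The intervals $[s_n,s_n+1]$ with $n$ even and large are disjoint, and at least $c\sqrt\tau/\log\tau$ of them lie in $[1,1+\tau]$. This completes the proof.
\end{proof}

The last two examples rest on the following observation. If $\Theta(r)$ and $b(r)$ satisfy $\Delta\Theta+b\,\Theta'=1$, then $u=\cos(t+\Theta(r))$ solves
\begin{equation}\label{wave}
u_t=\Delta u+b(r)u_r+\Theta'(r)^2u.
\end{equation}
This solution is radial and periodic in time, and its $\omega$-limit set contains no steady state.

\begin{example}
Take $\Theta=\sqrt{N^2+r^2}$ and $b=(1-\Delta\Theta)/\Theta'$. Then $b$ is smooth and odd, and $b(r)\to1$ as $r\to\infty$. The coefficients of \eqref{wave}, as well as $u$ and $\nabla u$, are bounded. So Theorems A and B fail in general for equations \eqref{main} containing a term which is odd in $u_r$. Here $J$ decays exponentially, and the conclusion of Lemma \ref{weight} is false.
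\end{example}

\begin{example}
Take $\Theta=r^2/(2N)$ and $b=0$ (compare the examples in \cite{GS1}). Then $u$ solves $u_t=\Delta u+N^{-2}|x|^2u$. This equation has a formal gradient structure, but the bounds in (F1) hold only locally in $r$. So if these bounds are not uniform, a radial solution with $|u|\le1$ need not have a steady state in its $\omega$-limit set.
\end{example}

\end{document}
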